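\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Zset{\mathbb{Z}}
\newcommand\sO{\mathtt{0}}
\newcommand\sL{\mathtt{L}}
\newcommand\sR{\mathtt{R}}
\newcommand\sS{\mathtt{S}}
\newcommand\w[1]{\mathtt{#1}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}

\title{A Stop-and-Go Universal Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  N.~Ollinger and G.~Richard proved that four states suffice for a
  one-dimensional nearest-neighbour cellular automaton to be
  intrinsically universal. We give a short and self-contained proof of
  this theorem, using a new rule that fits on four lines. A periodic
  stream of instructions starts and stops particles, and a transition
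  of the simulated automaton is computed when two of them meet. The
  local verification is a table of six words, and the encoding is
  explicit and injective.
\end{abstract}

\section*{Introduction}

A cellular automaton is intrinsically universal if every other cellular
automaton can be found inside it after a change of scale in space and
time. The notion goes back to E.~R.~Banks~\cite{Banks} and to J.~Albert
and K.~\v{C}ulik~II~\cite{AC}; see~\cite{Survey} for a survey. In
dimension one and with nearest neighbours, M.~Cook~\cite{Cook} obtained
the weaker property of Turing universality with 2 states. For intrinsic
universality, N.~Ollinger~\cite{Quest} reached 6 states, then
N.~Ollinger and G.~Richard~\cite{OR,OR2} reached 4. To our knowledge,
this is still the record.

The automaton of~\cite{OR} has five particles on a checkerboard
background. They are grouped into signals of arbitrary length, and seven
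collisions involving these signals form a block which consults a table.
The two outputs of the block differ, and this is repaired by chaining
two blocks and hiding the states among junk bits of large integers. The
resulting simulation is slanted and must finally be made horizontal.

In this paper, we prove the four-state theorem with another automaton,
chosen to make the proof simple; we make no claim about the particular
rule of~\cite{OR}. The background is blank, and data particles meet only
two at a time. When they meet, they stick together, and the program can
then displace the stuck pairs relative to the others. Since closer
particles stick earlier, a telescoping sum turns the initial distance
into any prescribed displacement. The pair is then split, which gives
two identical copies of the result.

Several ideas come from earlier work. As in~\cite{AC,OR}, we simulate
one-way automata and address the transition table by an arithmetic
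combination of two states. A periodic train of particles carries the
program in~\cite{Cook,OR}, and in~\cite{OR} the table is written in its
spacings. Computing by applying the same instructions to all the data is
the principle of global control, used by S.~Lloyd~\cite{Lloyd} for
quantum arrays and by A.~T.~Becker \emph{et al.}~\cite{Becker} for
sliding particles. No result of these papers is needed below.

Section~\ref{sec:def} gives the definitions and the reduction to one-way
automata. Section~\ref{sec:aut} presents the rule and programs a table
lookup. Section~\ref{sec:sim} repeats this program periodically and
concludes.

\section{Cellular automata, universality and diagonals}
\label{sec:def}

A \emph{cellular automaton} $(A,g)$ consists of a finite set of states
$A$ and a local rule $g:A^3\to A$. Its global map, denoted by the
corresponding capital letter, acts on \emph{configurations}
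$c\in A^\Zset$ by $G(c)_i=g(c_{i-1},c_i,c_{i+1})$. The automaton is
\emph{one-way} if $g$ ignores its third argument, which we then omit.
The \emph{shift} is $\sigma(c)_i=c_{i+1}$. A map $\varepsilon:A\to B^m$
extends to configurations by writing $\varepsilon(c_k)$ on the cells
$km,\dots,km+m-1$.

\begin{defn}
  A cellular automaton $(B,f)$ is \emph{intrinsically universal} if, for
  every cellular automaton $(A,g)$, there are integers $m,t\geq1$ and
  $s$, and an injective map $\varepsilon:A\to B^m$, such that
  $\sigma^sF^t(\varepsilon(c))=\varepsilon(G(c))$ for all
  $c\in A^\Zset$.
\end{defn}

This is the injective form of the notion~\cite{Survey}. It implies the
form used in~\cite{OR}, where a state may have several codes and the
simulated automaton may be rescaled too.

We use the following variant of the classical reduction to one-way
automata. Call a configuration \emph{proper} if adjacent cells always
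have different states. Given a new symbol $\#$, define $c^\#$ by
$c^\#_{2k}=c_k$ and $c^\#_{2k+1}=\#$.

\begin{lem}\label{lem:oneway}
  For every cellular automaton $(A,g)$, there is a one-way automaton
  $(Q,h)$ with $A\cup\{\#\}\subset Q$ such that, for all $c\in A^\Zset$,
  the configurations $H^t(c^\#)$ with $0\leq t\leq3$ are proper and
  $\sigma^2H^4(c^\#)=G(c)^\#$.
\end{lem}

\begin{proof}
  Let $Q$ be the set of words of length 1 to 4 over $A\cup\{\#\}$. To
  compute $h(v,w)$, append the last letter of $w$ to $v$. If the result
  has length 5, replace it by $g(a_1,a_2,a_3)$ when it has the form
  $a_1\#a_2\#a_3$ with $a_1,a_2,a_3\in A$, and by $\#$ otherwise. For
  $t\leq3$, cell $i$ of $H^t(c^\#)$ holds $c^\#_{i-t}\cdots c^\#_i$,
  which ends with $\#$ exactly when $i$ is odd. The fourth step writes
  $G(c)_k$ in cell $2k+2$ and $\#$ in the odd cells.
\end{proof}

It will be convenient to read space-time along diagonals. Let $D(i,t)$
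be a coloring of the \emph{sites} $(i,t)\in\Zset^2$ by states, $t$ being
the time. Its \emph{row} $t$ is $D(\cdot,t)$ and its \emph{diagonal}
$\tau$ is the sequence $d_\tau(i)=D(i,\tau-i)$. We say that the rule $f$
\emph{holds at} $(i,t)$ if
$D(i,t)=f(D(i-1,t-1),D(i,t-1),D(i+1,t-1))$. With $\tau=i+t$, this reads
\begin{equation}\label{eq:diag}
  d_\tau(i)=f\bigl(d_{\tau-2}(i-1),\;d_{\tau-1}(i),\;d_\tau(i+1)\bigr).
\end{equation}
Thus a diagonal is computed from right to left, using the two previous
ones.

\section{The automaton and its programs}
\label{sec:aut}

The automaton has a blank state $\sO$ and three other states: $\sL$
moves left, $\sR$ moves right and $\sS$ stands still. Its rule is given
by the first applicable line of
\begin{equation}\label{eq:rule}
  f(x,y,z)=
  \begin{cases}
    z   & \text{if } z=\sL \text{ or } yz\in\{\w{RS},\w{SR}\},\\
    \sR & \text{if } xy\in\{\w{R0},\w{RS},\w{SL}\}
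          \text{ or } xyz=\w{RLS},\\
    \sS & \text{if } y=\sS \text{ or } xy=\w{RL},\\
    \sO & \text{otherwise.}
  \end{cases}
\end{equation}
We reserve the word \emph{particle} for $\sR$ and $\sS$, which carry the
data. An $\sL$ is never disturbed, so it fills a diagonal. It stops each
isolated $\sR$ that it meets and starts each isolated $\sS$.

We keep the data on even diagonals and see each odd diagonal as an
\emph{instruction}: $X$ (exchange) if it is filled with $\sL$, and $M$
(move) if it contains no $\sL$. Figure~\ref{fig:ex} shows an example.

\begin{figure}[htbp]
  \[
  \begin{array}{r|cccccccc}
    t=5 & \sL  &\cdot& \sL & \sS &\cdot& \sR &\cdot&\cdot\\
    4   &\cdot & \sL & \sR & \sL & \sR &\cdot&\cdot&\cdot\\
    3   &\cdot & \sR & \sL & \sS & \sL &\cdot&\cdot&\cdot\\
    2   &\cdot & \sS & \sR & \sL &\cdot& \sL &\cdot&\cdot\\
    1   &\cdot & \sR & \sS &\cdot& \sL &\cdot& \sL &\cdot\\
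    0   & \sR  &\cdot& \sS &\cdot&\cdot& \sL &\cdot& \sL
  \end{array}
  \]
  \caption{Two particles meet and are split by the instructions $MMXX$
    (dots are blanks)}
  \label{fig:ex}
\end{figure}

Formally, a \emph{data line} $u$ is a bi-infinite concatenation of words
from the first row of the table below. The other rows define sequences
$e_M(u)$, $M(u)$ and $X(u)$, each word being rewritten in place. We let
$e_X(u)$ be the constant sequence $\sL$.
\begin{equation}\label{eq:table}
  \begin{array}{c|cccccc}
    u      & \sO & \w{R0} & \w{S0} & \w{SR0} & \w{RS0} & \w{RR0}\\ \hline
    e_M(u) & \sO & \w{00} & \w{S0} & \w{S00} & \w{SS0} & \w{000}\\
    M(u)   & \sO & \w{0R} & \w{S0} & \w{S0R} & \w{RR0} & \w{0RR}\\ \hline
    X(u)   & \sO & \w{0S} & \w{0R} & \w{0RS} & \w{0SR} & \w{0RS}
  \end{array}
\end{equation}
The next lemma is the only place where the rule is examined.

\begin{lem}\label{lem:local}
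  Let $I\in\{M,X\}$ and let $u$ be a data line. If $d_{\tau-1}$ contains
  no $\sR$ and $(d_\tau,d_{\tau+1},d_{\tau+2})=(u,e_I(u),I(u))$, then
  the rule holds at all sites of the diagonals $\tau+1$ and $\tau+2$.
\end{lem}

\begin{proof}
  Let $x,y,z$ be the arguments of $f$ in~\eqref{eq:diag}.

  Suppose $I=M$. On diagonal $\tau+1$ we have $x\neq\sR$, $y\neq\sL$ and
  $z\in\{\sO,\sS\}$. So $f$ gives $\sS$ if $y=\sS$ or $yz=\w{RS}$, and
  $\sO$ otherwise. On diagonal $\tau+2$ we have $y\in\{\sO,\sS\}$ and
  $z\neq\sL$. So $f$ gives $\sR$ if $x=\sR$ or $yz=\w{SR}$, and $y$
  otherwise.

  Suppose $I=X$. On diagonal $\tau+1$ we have $z=\sL$, so $f$ gives
  $\sL$. On diagonal $\tau+2$ we have $y=\sL$ and $x,z\neq\sL$. So $f$
  gives $\sO$ if $x=\sO$, it gives $\sR$ if $x=\sS$ or $xz=\w{RS}$, and
  $\sS$ otherwise.

  Applied from right to left, these formulas produce the columns
  of~\eqref{eq:table}. The words can be treated separately: each is
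  preceded by a blank in $u$, and at its last cell $z$ is irrelevant for
  $M$ (because $y=\sO$) and is blank in $X(u)$.
\end{proof}

A \emph{program} is a word over $\{M,X\}$, executed from left to right.
Since $e_I(u)$ contains no $\sR$, the lemma can be iterated as long as
we obtain data lines, each instruction adding two diagonals.

The table also lets us follow the particles, matched in their order. An
instruction advances each of them by one cell or leaves it in place, and
$e_I(u)$ has an $\sS$ exactly where a particle is left in place. A
particle which advances goes from a site $(i,t)$ to $(i+1,t+1)$. One
which stays occupies $(i,t)$, $(i,t+1)$ and $(i,t+2)$. Hence each
particle follows a \emph{path} with one site per row, and these paths
account for all the states $\sR$ and $\sS$.

We now program a table lookup. For $n\geq1$, the \emph{free pair}
$[x,n]$ is the data line with an $\sR$ at $x-n$, an $\sS$ at $x$ and
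blanks elsewhere. The \emph{stuck pair} $[x,0]$ has $\w{RR}$ on the
cells $x-1,x$. By~\eqref{eq:table},
\begin{equation}\label{eq:pairs}
  [x,n]\xrightarrow{M}[x,n-1]\quad(n\geq1),\qquad
  [x,0]\xrightarrow{M}[x+1,0],\qquad
  [x,0]\xrightarrow{X}[x+1,1].
\end{equation}

\begin{lem}\label{lem:lookup}
  For every map $\varphi:\{1,\dots,J\}\to\Zset$, there are a program
  $\Pi$ and integers $\beta,C$ such that:
  \begin{enumerate}
  \item $\Pi$ translates a lone $\sS$ by $\beta$ and a lone $\sR$ by
    $\beta+J$;
  \item for $1\leq n\leq J$, it turns $[x,n]$ into the word $\w{SR}$,
    with the $\sR$ at $x+\varphi(n)+C$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $r\geq1$, the program $XM^rXM^r$ translates a lone particle by
  $r+2$. It does the same to a free pair: the first $XM^r$ increases the
  distance from $n$ to $n+r$, and the second brings it back to $n$. On
  the other hand, $XM^r$ sends $[x,0]$ to $[x+r,0]$ by~\eqref{eq:pairs},
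  so a stuck pair is translated by $2r$. Compared with a free pair, it
  loses one cell if $r=1$ and gains one cell if $r=3$. By repeating one
  of these two programs we get, for every $a\in\Zset$, a program $B_a$
  which translates all lone particles and free pairs by a common amount,
  and stuck pairs by that amount plus $a$. Put
  \[
    \Pi=M\,B_{a_1}\,M\,B_{a_2}\cdots M\,B_{a_{J-1}}\,M\,XX,
    \qquad a_n=\varphi(n)-\varphi(n+1)-1 .
  \]
  Only the $J$ displayed instructions $M$ translate a lone $\sR$ and a
  lone $\sS$ differently, which gives the first claim.

  The pair $[x,n]$ becomes stuck at the $n$-th displayed $M$, and the
  final $XX$ turns $\w{RR}$ into $\w{SR}$. For $n<J$, compare it with
  $[x,n+1]$. Their right particles are at the same place after the
  $n$-th $M$. The first pair then gains $a_n$ cells during $B_{a_n}$,
  and one cell during the next $M$. From then on both are stuck and move
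  alike. Their final positions therefore differ by
  $a_n+1=\varphi(n)-\varphi(n+1)$, which gives the second claim.
\end{proof}

\section{Simulation of arbitrary automata}
\label{sec:sim}

A simulated state is stored twice, in the positions of an $\sS$ and of
an $\sR$. The $\sR$ travels to the $\sS$ of the next simulated cell.
Their distance reveals both states, and $\Pi$ releases them at the
position of the new state. It remains to choose the period of the
program so that $\Pi$ arrives at the right moment.

\begin{prop}\label{prop:step}
  For every one-way automaton $(Q,h)$, there are integers $N,T\geq1$ and
  $s$, and an injective map $\varepsilon:Q\to\{\sO,\sL,\sR,\sS\}^N$,
  such that $\sigma^sF^T(\varepsilon(c))=\varepsilon(H(c))$ for every
  proper configuration $c$.
\end{prop}

\begin{proof}
  \emph{The encoding.} Rename the states as powers of two
  $2,4,\dots,q$. A non-zero difference of two powers of two determines
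  both of them, so there is a map $\varphi:\{1,\dots,2q\}\to\Zset$ with
  \[
    \varphi(q+b-a)=h(a,b)-b\qquad\text{for all } a\neq b \text{ in } Q.
  \]
  Take $\Pi,\beta,C$ from Lemma~\ref{lem:lookup} with $J=2q$, and let
  $\ell$ be the length of $\Pi$. For a large even integer $p$, put
  \[
    \kappa=2\ell-\beta-5q-1,\qquad P=M^{p+\kappa}\,X^p\,\Pi .
  \]
  The role of $p$ is to keep unrelated particles apart, and $\kappa$
  adjusts the distance in~\eqref{eq:gap} below. Terms $O(1)$ are bounded
  independently of $p$, of the configuration and of the cell considered.
  The program $P$ fills $N$ diagonals and translates a lone $\sS$ by
  $\lambda$ and a lone $\sR$ by $\rho$, where
  \[
    N=4p+2\kappa+2\ell,\qquad \lambda=p+\beta,\qquad
    \rho=2p+\kappa+\beta+2q .
  \]
  Let $s=2p+\beta+C-1$ and $T=2N-s=6p+O(1)$. The word $\varepsilon(a)$,
  indexed from $0$ to $N-1$, has an $\sS$ at $a-1$, an $\sR$ at $2a$, an
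  $\sL$ at $2j-1$ whenever the $j$-th instruction of $P$ is $X$, and
  blanks elsewhere. These positions are distinct when $p+\kappa\geq q$,
  and $\varepsilon$ is injective.

  \medskip
  \emph{One pass of the program.} Let $c$ be proper and $c'=H(c)$. Put
  $x_k=kN+c_k$ and $x'_k=kN+s+c'_k$. For $k\in\Zset$, let $u_k$ be the
  data line with the following seven particles. The last two columns give
  their positions relative to $kN$, up to $O(1)$.
  \[
  \begin{array}{c|c|l|r|r}
    \text{particle}&\text{state}&\text{position in } u_k&
      \text{initially}&\text{after } M^{p+\kappa}\\ \hline
    1&\sS& x'_{k-2}-1        & -6p & -6p\\
    2&\sR& x'_{k-2}          & -6p & -5p\\
    3&\sR& x_{k-2}+2\rho     & -4p & -3p\\
    4&\sS& x_{k-1}-1+\lambda & -3p & -3p\\
    5&\sR& x_{k-1}+\rho      & -2p & -p\\
    6&\sS& x_k-1             & 0   & 0\\
    7&\sR& x_k               & 0   & p
  \end{array}
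  \]
  Run $P$ on $u_k$. During $M^{p+\kappa}$, the distance between
  particles 3 and 4 decreases to
  \begin{equation}\label{eq:gap}
    n=(x_{k-1}-1+\lambda)-(x_{k-2}+2\rho)-(p+\kappa)
     =q+c_{k-1}-c_{k-2},
  \end{equation}
  and $2\leq n\leq 2q$. All other distances end up at least $p-O(1)$, so
  nothing sticks. Next, $X^p$ translates the whole line by $p$. Finally,
  $\Pi$ moves each particle by at most $\ell=O(1)$ cells. So for large
  $p$, particles 3 and 4 evolve as a pair and the five others as lone
  particles. By Lemma~\ref{lem:lookup}, the pair becomes $\w{SR}$ with
  the $\sR$ at
  \[
    (x_{k-1}-1+\lambda+p)+\varphi(n)+C
    =(k-1)N+s+h(c_{k-2},c_{k-1})=x'_{k-1}.
  \]
  Therefore particles $3,4,5,6,7$ of $u_k$ become particles $1,2,3,4,5$
  of $u_{k+1}$. In other words, $u_{k+1}$ is obtained from $P(u_k)$ by
  removing its two leftmost particles and inserting two on the right.

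  \medskip
  \emph{Assembling the passes.} Color $\Zset^2$ as follows. For every
  $k$, diagonal $kN$ is $u_k$, and the next $N-1$ diagonals are those
  produced by running $P$ on $u_k$. By Lemma~\ref{lem:local}
  and~\eqref{eq:diag}, the rule can fail only at a site where a particle
  was inserted or removed, or at the site one row later on the same
  diagonal.

  The inserted particles 6 and 7 of $u_k$ lie at times $1-c_k$ and
  $-c_k$, which are negative. Particles 1 and 2 of $u_{k+2}$ lie at
  times $T+1-c'_k$ and $T-c'_k$. They are removed $N/2>q$ instructions
  later, hence after time $T$. So the rule holds in the rows
  $1,\dots,T$, and row $T$ is the image of row $0$ under $F^T$.

  It remains to read these two rows, each of which meets every path
  once. Every path begins as particle 6 or 7 of some $u_k$. During the
  instructions $M^{p+\kappa}$ that follow, the $\sS$ stays at
  $x_k-1=kN+c_k-1$, and the $\sR$ runs from the site $(x_k,-c_k)$ to
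  reach row $0$ at $kN+2c_k$. Likewise, every path begins its last pass
  as particle 1 or 2 of some $u_{k+2}$, and these two reach row $T$ at
  $kN+s+c'_k-1$ and $kN+s+2c'_k$. Finally, the site $(i,t)$ holds $\sL$
  exactly when $i+t\equiv2j-1\pmod N$ for some $j$ such that the $j$-th
  instruction of $P$ is $X$. As $s+T=2N$, we conclude that row $0$ is
  $\varepsilon(c)$ and row $T$ is $\sigma^{-s}(\varepsilon(c'))$.
\end{proof}

\begin{thm}
  The nearest-neighbour cellular automaton with four states defined
  by~\eqref{eq:rule} is intrinsically universal.
\end{thm}

\begin{proof}
  Given $(A,g)$, take $(Q,h)$ from Lemma~\ref{lem:oneway} and
  $N,T,s,\varepsilon$ from Proposition~\ref{prop:step}. For every
  $c\in A^\Zset$, four applications of the proposition give
  \[
    \sigma^{2N+4s}F^{4T}\bigl(\varepsilon(c^\#)\bigr)
    =\varepsilon\bigl(\sigma^2H^4(c^\#)\bigr)
    =\varepsilon\bigl(G(c)^\#\bigr).
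  \]
  The injective map $a\mapsto\varepsilon(a)\varepsilon(\#)$ is the
  required encoding.
\end{proof}

\section*{Conclusion}

Read along its diagonals, the automaton is a machine with two
instructions, described entirely by the table~\eqref{eq:table}. One
feature of this table does the computing: a stuck pair can be made to
gain or to lose a cell on a free pair. The rest is synchronisation. We
have not tried to make the blocks short, and the construction does not
decide whether two or three states suffice.

\end{document}
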